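\documentclass[10pt]{iopart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\reff}{\rho_{\rm eff}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Sharp false alarm bounds for Bayesian model selection]{Sharp bounds on the false alarm probability of Bayesian model selection for inspiral gravitational wave candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Bayes factor is the optimal statistic for assigning confidence to gravitational wave candidates from coalescing binaries, but at realistic thresholds $T$ its false alarm probability $F$ is too small to be measured in noise-only trials. We prove bounds on $F$ that hold in Gaussian noise for every waveform family and detector network, without approximating the evidence integral. For sources uniform in volume, whose signal-to-noise ratio $\rho_0$ at the edge of the volume is bounded above and below, we find the exact worst case: beyond an explicit threshold, no family gives more false alarms than a single known template. We then bound $F$ from both sides by the detection probability at the same threshold. The two bounds are asymptotically equal for every family and yield the universal law $F\sim3\langle\rho_0^3\rangle/[T(2\ln T)^{5/2}]$. The best previous general bound is of order $1/(T\sqrt{\ln T})$. At $T=3.15\times10^9$, where Veitch and Vecchio could not measure $F$, we obtain $F\le7.4\times10^{-12}$ for their prior, and a worst case of $5.0\times10^{-14}$ for the volume prior with $\rho_0=1$.
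\end{abstract}

\section{Introduction}

Coalescing binaries of black holes and neutron stars are now observed routinely by ground-based laser interferometers~\cite{gwtc}. Many candidates lie near the limit of sensitivity, so it is important to know how often noise alone produces a candidate of a given rank. If the models of signal and noise are correct, the most powerful ranking statistic is the Bayes factor between them~\cite{Searle}. It is, however, an integral over a large and multi-modal parameter space, and its distribution is not known in closed form.

Veitch and Vecchio~\cite{VV1,VV} computed this integral by nested sampling~\cite{Skilling}. In Ref.~\cite{VV} they measured the false alarm probability $F$ and the detection efficiency for second post-Newtonian inspirals in Gaussian noise. From 969 noise-only trials they found $F=8.3\%$ at a threshold $T=1$ and $F\approx0.5\%$ at $T=10$. At $T=3.15\times10^9$, the threshold set by their illustrative event rate, $F$ was beyond the reach of the trials. The method was later extended to networks and to real data~\cite{VV2,Isi}, and backgrounds of Bayes factors continue to be computed numerically~\cite{Goettel}.

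Several alternatives to noise-only trials exist. Linear models with Gaussian priors can be treated analytically~\cite{Amendola}. For non-linear models, expansions about the likelihood peak give approximations to $F$~\cite{Milder,BayerSeljak,RobnikSeljak}, without rigorous error bounds. The background can also be estimated by re-weighting the Bayes factors of simulated signals~\cite{Barsode}. The identity behind this method implies $F\le\epsilon/T\le1/T$, where $\epsilon$ is the detection probability. The strongest general bound in terms of $T$ alone that we know follows from an inequality of van Handel and of Gozlan, Madiman, Roberto and Samson~\cite{GMRS}:
\be
F\le Q(\sqrt{2\ln T})\sim\frac{1}{2T\sqrt{\pi\ln T}}\,,
\label{e:gmrs}
\ee
where $Q$ is the standard normal tail probability. Equality holds for a known waveform with signal-to-noise ratio (SNR) exactly $\sqrt{2\ln T}$, so any improvement must use the fact that the amplitude of the signal is unknown.

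In this paper we show how the prior on the amplitude controls $F$, whatever the waveform family. Theorem~\ref{t:null} replaces $\sqrt{\ln T}$ in Equation~(\ref{e:gmrs}) by $\ln T$, with the best constant, for a class of priors that includes that of Ref.~\cite{VV}. For sources uniform in volume it gives the exact maximum of $F$ over all waveform families. For such sources Theorem~\ref{t:two} improves $F\le\epsilon/T$ by a logarithmic factor and supplies a matching lower bound, and Theorem~\ref{t:law} gives the exact asymptotic form of $F$ and $\epsilon$.

Our main tool is the level set method of Talenti~\cite{Talenti}, in its Gaussian form~\cite{Betta,Cianchi}. Tails of order $1/(T\ln T)$ are familiar in that theory. What makes the method effective here is that the source term in the equation satisfied by the Bayes factor can be expressed through the efficiency curves of the test itself.

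The results are given in Section~\ref{s:results} and their scope is discussed in Section~\ref{s:conclusions}. We begin by defining the models and deriving the two inequalities from which the results follow.

\section{Model Selection}

\subsection{Models}

We collect the whitened data from any number of interferometers in a real vector $d$ of finite length. The noise $n$ is then a standard Gaussian vector, and the noise-weighted inner product is the Euclidean one. We write a signal as $\rho\,u(\theta)$, where $\rho>0$ is the optimal SNR, $|u(\theta)|=1$, and $\theta$ contains all the other parameters. The two hypotheses are
\begin{itemize}
\item $H_N$: $d=n$;
\item $H_S$: $d=n+\rho\,u(\theta)$, with $(\theta,\rho)$ drawn from the prior independently of $n$.
\end{itemize}
The waveform family $u(\theta)$ can be any measurable map. The inspirals of Ref.~\cite{VV} are one example, and precessing or eccentric binaries are others.

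Angle brackets denote the prior average over $\theta$, and $p(\rho|\theta)$ is the conditional prior density of the SNR. We assume that the prior mean of $\rho$ is finite. Throughout, $Z$ is a standard normal variable with density $\varphi$, distribution function $\Phi$ and tail $Q=1-\Phi$.

\subsection{Hypothesis testing}

The Bayes factor is
\be
B(d)=\av{\int_0^\infty p(\rho|\theta)\,\Lambda\,\rmd\rho},\qquad
\Lambda=\exp\left(\rho\,u(\theta)\cdot d-\rho^2/2\right).
\label{e:B}
\ee
It is the density of the data under $H_S$ relative to $H_N$, so $E_N[B]=1$, where $E_N$ is the expectation under $H_N$.

By H\"older's inequality $\ln B$ is convex. The function $B$ is real analytic, because $B\rme^{-|d|^2/2}$ is the convolution of a probability measure with a Gaussian. It is not constant, because the two hypotheses give different distributions. Hence $B$ is unbounded, its level sets have probability zero, and those above $\inf B$ are smooth hypersurfaces.

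We shall compare $B$ with the \emph{single template model}, which has the same prior on $(\theta,\rho)$ but a waveform $u$ that does not depend on $\theta$. Its Bayes factor is $b(u\cdot d)$, where
\be
b(z)=\av{\int_0^\infty p(\rho|\theta)\,\rme^{\rho z-\rho^2/2}\,\rmd\rho}
\label{e:b}
\ee
is an increasing function that depends only on the distribution of the SNR.

\subsection{Priors}\label{ss:priors}

Let $w_\theta(\rho)=\rho\,p(\rho|\theta)$ be the prior density of $\ln\rho$. We call the prior \emph{unimodal} if each $w_\theta$ is non-decreasing up to some point and non-increasing after it, and we put $w_*=\av{\sup_\rho w_\theta(\rho)}$. The prior of Ref.~\cite{VV} is uniform on $1\le A/A_0\le30$, with $\rho$ proportional to the amplitude $A$ at fixed $\theta$. It is unimodal with $w_*=30/29$.

Sources distributed uniformly in Euclidean space out to a maximum distance give the \emph{volume prior}~\cite{Schutz}
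\be
p(\rho|\theta)=\frac{3\rho_0^3}{\rho^4}\quad\mbox{for }\rho\ge\rho_0=\rho_0(\theta),\qquad K=\av{\rho_0^3}<\infty,
\label{e:vol}
\ee
where $\rho_0(\theta)>0$ is the SNR at that distance. Soft cut-offs are included: any density for which $\rho^4p$ is non-decreasing is a mixture of such power laws, and the cut-off can be adjoined to $\theta$.

\subsection{Prior odds ratio}

As in Ref.~\cite{VV}, the prior odds in favour of a signal are $1/T$, and a detection is declared when the posterior odds $B/T$ exceed one. The false alarm probability, the efficiency curve of the waveform $\theta$, and the detection probability are
\ba
F(T)=P(B(n)>T),\qquad \epsilon_\theta(\rho;T)=P(B(n+\rho u(\theta))>T),\nonumber\\
\epsilon(T)=\av{\int_0^\infty p(\rho|\theta)\,\epsilon_\theta(\rho;T)\,\rmd\rho}.
\ea
We define the significance $r$ by $F(T)=Q(r)$. As $T$ runs over $(\inf B,\infty)$, $r$ increases continuously and strictly over the real line. We write the inverse map as $T=G(r)=\rme^{g(r)}$. Under $H_N$ the Bayes factor has the same distribution as $G(Z)$, and
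\be
\epsilon=E_N[B\,\ind(B>T)]=\int_r^\infty G(s)\varphi(s)\,\rmd s,\qquad \rmd\epsilon=T\,\rmd F.
\label{e:roc}
\ee
We use $T$ or $r$ as the independent variable as convenient, and take derivatives from the right. Quantities for the single template carry a subscript 1. For that model $G=b$, the efficiency curve is $\Phi(\rho-r)$, and $F_1(T)=Q(b^{-1}(T))$.

The following facts are known~\cite{GMRS,Ehrhard,KuelbsLi}. We recall the short proofs.

\begin{lemma}\label{l:known}
(a) The function $g$ is convex, and $g(r)\le rg'(r)-g'(r)^2/2\le r^2/2$.

(b) The function $x_\theta(\rho)=\Phi^{-1}(\epsilon_\theta(\rho;T))$ satisfies $x_\theta(0)=-r$ and $|\rmd x_\theta/\rmd\rho|\le1$. In particular $\epsilon_\theta(\rho;T)\le\Phi(\rho-r)$.
\end{lemma}

\noindent\emph{Proof.} Ehrhard's inequality~\cite{Ehrhard} states that $\Phi^{-1}$ of the Gaussian measure is concave under Minkowski combinations of convex sets. Applied to the sets $\{\ln B\le y\}$, it shows that $r$ is concave in $\ln T$, so $g$ is convex. Bounding $g$ below by its tangent at $r$ gives
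\[
1=E[\rme^{g(Z)}]\ge\exp\left[g(r)-rg'(r)+g'(r)^2/2\right],
\]
which proves (a). For (b), we have $\partial_\rho\epsilon_\theta=E[(u\cdot n)\,\ind(B(n+\rho u)>T)]$. Among events of probability $\Phi(x_\theta)$, the modulus of this expectation is largest for a half-space normal to $u$, where it equals $\varphi(x_\theta)$. \hfill$\square$

\medskip
Part (a) contains Equation~(\ref{e:gmrs}). Since $g$ is convex and strictly increasing, it also shows that $G'>0$ and that $G$ and its inverse are locally Lipschitz.

\subsection{Threshold and efficiency curves}

For a weight $\chi(\rho)$ define
\be
M_\chi(T)=\av{\int_0^\infty\chi(\rho)\,p(\rho|\theta)\,\partial_\rho\epsilon_\theta(\rho;T)\,\rmd\rho},
\ee
and let $J$ denote $M_\chi$ for $\chi(\rho)=\rho$. Thus $J$ is the rate at which the detection probability grows when all signals are made louder by a common factor while the test is kept fixed.

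\begin{lemma}\label{l:key}
For every waveform family and prior, every $T>\inf B$, and every weight with $|\chi|\le1$,
\ba
\varphi(r)\,G'(r)\le J,\label{e:up}\\
M_\chi^2\le-J\,\frac{\rmd\epsilon}{\rmd\ln T}.\label{e:down}
\ea
For the single template, Equation~(\ref{e:up}) is an equality.
\end{lemma}

\noindent\emph{Proof.} Consider the vector field $v_\chi(d)=\av{\int\chi\,p\,\Lambda\,u\,\rmd\rho}$. For $\chi=\rho$ it equals $\nabla B$, and for $|\chi|\le1$ it satisfies $|v_\chi|\le B$. Now
\[
d\cdot(\Lambda u)-\nabla\cdot(\Lambda u)=(u\cdot d-\rho)\Lambda=\partial_\rho\Lambda
\]
and $\epsilon_\theta(\rho;t)=E_N[\Lambda\,\ind(B>t)]$. Therefore
\[
M_\chi(t)=E_N\left[\ind(B>t)\,(d\cdot v_\chi-\nabla\cdot v_\chi)\right].
\]
Both $|v_\chi|$ and $|d\cdot v_\chi-\nabla\cdot v_\chi|$ have expectation at most the prior mean of $|\chi|$, which is finite. In particular $M_\chi$ is continuous in $t$.

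Take $T'>T$ and let $S$ be the shell $\{T<B\le T'\}$. The bounded function $\int_T^{T'}\ind(B>t)\,\rmd t$ has gradient $\ind_S\nabla B$ almost everywhere. Gaussian integration by parts then gives
\be
E_N[\ind_S\,\nabla B\cdot v_\chi]=\int_T^{T'}M_\chi(t)\,\rmd t.
\label{e:flux}
\ee
To justify this step, insert a smooth, radially decreasing cut-off at radius $L$. The term containing its gradient is $O(1/L)$. The left side converges monotonically if $\chi=\rho$, and its integrand is dominated by $T'|\nabla B|$ if $|\chi|\le1$.

The Gaussian isoperimetric inequality~\cite{Borell,Sudakov} states that a set of probability $Q(r)$ has Gaussian surface area at least $\varphi(r)$. Combining it with the co-area formula, the Cauchy--Schwarz inequality and Equation~(\ref{e:flux}), we find
\[
\fl\left(\int_T^{T'}\varphi(r(t))\,\rmd t\right)^2\le\left(E_N[\ind_S|\nabla B|]\right)^2\le[F(T)-F(T')]\int_T^{T'}J\,\rmd t.
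\]
Divide by $(T'-T)^2$ and let $T'\downarrow T$. Since $-\rmd F/\rmd T=\varphi/G'$, this gives Equation~(\ref{e:up}). For $|\chi|\le1$ we have similarly
\[
\fl\left(\int_T^{T'}M_\chi\,\rmd t\right)^2\le E_N[\ind_S|\nabla B|^2]\,E_N[\ind_SB^2]\le T'[\epsilon(T)-\epsilon(T')]\int_T^{T'}J\,\rmd t,
\]
and the same limit gives Equation~(\ref{e:down}). Finally, Equation~(\ref{e:b}) shows that $\varphi b'=\av{\int\rho\,p\,\varphi(\rho-r)\,\rmd\rho}=J_1$. \hfill$\square$

\medskip
For the volume prior, an integration by parts in $\rho$ gives
\be
J=3(\epsilon-\epsilon_0),\qquad \epsilon_0=\av{\epsilon_\theta(\rho_0;T)}\le\av{Q(r-\rho_0)},
\label{e:J}
\ee
where $\epsilon_0$ is the efficiency for sources at the edge of the volume. It is negligible when the volume extends well beyond the range of the instruments.

\section{Results}\label{s:results}

\subsection{Gaussian noise with no signal}

We first bound $F$ using only the prior on the SNR.

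\begin{theorem}\label{t:null}
The following statements hold for every waveform family.

(i) For a unimodal prior and $T\ge1$, the significance $r$ satisfies
\be
T\le1+w_*\sqrt{2\pi}\int_0^r\rme^{s^2/2}\,\rmd s.
\label{e:uni}
\ee
Hence $F\le(1+o(1))\,w_*/(2T\ln T)$ as $T\to\infty$, uniformly over models with a given $w_*$. The constant cannot be lowered in this class.

(ii) For a volume prior with $0<\rho_-\le\rho_0(\theta)\le\rho_+$, put
\[
r_0=2\rho_+,\qquad q(s)=Q(r_0)-Q(s),\qquad\kappa(s)=3\left[1-\rme^{-\rho_-(s-r_0)/2}\right],
\]
and choose $r_1$ so large that $\int_{r_0}^{r_1}(\kappa q^2/\varphi)\,\rmd s\ge Q(r_0)$. Then
\be
F(T)\le F_1(T)=Q(b^{-1}(T))\qquad\mbox{for all }T\ge b(r_1),
\label{e:worst}
\ee
with equality for the single template.

(iii) For a volume prior with $\rho_0(\theta)\le\rho_+$ and no lower bound on $\rho_0$, we have $F(T)\le F_1(T-\rme^{2\rho_+^2})$ for all $T>\rme^{2\rho_+^2}$.
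\end{theorem}

\noindent\emph{Proof of (i).} Fix $\theta$. Each set $\{w_\theta>\lambda\}$ is an interval, and the integral of $\partial_\rho\epsilon_\theta$ over an interval is at most one. Integrating over $\lambda$ gives $\int w_\theta\,\partial_\rho\epsilon_\theta\,\rmd\rho\le\sup w_\theta$, so $J\le w_*$. By Lemma~\ref{l:known}, $G(0)\le1$. Integrating Equation~(\ref{e:up}) from $0$ to $r$ then gives Equation~(\ref{e:uni}).

For large $r$ the right side of Equation~(\ref{e:uni}) is asymptotic to $w_*/(r^2Q(r))$. Together with $r^2\ge2\ln T$, this gives the asymptotic bound. To attain it, take a single template with $\ln\rho$ uniform on an interval of length $1/w_*$ centred on $\ln\sqrt{2\ln T}$. For $r\sim\sqrt{2\ln T}$ we then have $b(r)\varphi(r)\sim w_*/r$, so $F_1\sim w_*/(2T\ln T)$.

\medskip
\noindent\emph{Proof of (ii) and (iii).} We compare the given model with the single template at the same significance $r$. Put $\Delta=b-G$ and define the losses of efficiency
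\[
\fl D_\theta=\int p(\rho|\theta)\,[\Phi(\rho-r)-\epsilon_\theta(\rho)]\,\rmd\rho,\qquad
\ell_\theta=\Phi(\rho_0-r)-\epsilon_\theta(\rho_0).
\]
Both are non-negative by Lemma~\ref{l:known}. With $D=\av{D_\theta}=\epsilon_1-\epsilon$, Equations~(\ref{e:roc}), (\ref{e:up}) and (\ref{e:J}) give
\be
D'=-\varphi\Delta,\qquad\varphi\Delta'\ge J_1-J=3\av{D_\theta-\ell_\theta}.
\label{e:DD}
\ee

We next show that a loss at the edge of the volume forces a larger loss inside it. Write $\epsilon_\theta(\rho_0)=\Phi(\rho_0-r-\delta)$, with $\delta\ge0$. By Lemma~\ref{l:known}(b), $\epsilon_\theta(\rho)\le\Phi(\rho-r-\delta)$ for all $\rho\ge\rho_0$. Therefore
\[
\fl \ell_\theta=\int_r^{r+\delta}\varphi(\rho_0-s)\,\rmd s,\qquad
D_\theta\ge\int_r^{r+\delta}\rmd s\int p(\rho|\theta)\,\varphi(\rho-s)\,\rmd\rho.
\]
Under Equation~(\ref{e:vol}), the means of $\rho$ and $\rho^2$ at fixed $\theta$ are $3\rho_0/2$ and $3\rho_0^2$. For $s\ge r\ge r_0$, Jensen's inequality gives
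\[
\int p(\rho|\theta)\,\frac{\varphi(\rho-s)}{\varphi(\rho_0-s)}\,\rmd\rho\ge\rme^{\rho_0s/2-\rho_0^2}\ge\rme^{\rho_-(r-r_0)/2}.
\]
Thus $\ell_\theta\le\rme^{-\rho_-(r-r_0)/2}D_\theta$, and Equation~(\ref{e:DD}) becomes
\be
\varphi\Delta'\ge\kappa D\ge0\qquad\mbox{for }r\ge r_0.
\label{e:sturm}
\ee

The argument so far also holds with $\rho_-=0$. In either case $\Delta$ is non-decreasing beyond $r_0$, so there $G(r)\le b(r)+G(r_0)\le b(r)+\rme^{r_0^2/2}$. Since $T>\rme^{r_0^2/2}$ implies $r>r_0$, this proves (iii).

To remove the additive constant we use a comparison of Sturm type. Since $q'=\varphi$, we have $\rmd D/\rmd q=-\Delta$, so $D$ is a concave function of $q$ on $[r_0,r_1]$. As $D(r_0)\ge0$ and $q(r_0)=0$, it follows that $D(s)\ge D(r_1)q(s)/q(r_1)$. Integrating by parts and using Equation~(\ref{e:sturm}),
\begin{eqnarray*}
D(r_1)&\ge&D(r_1)-D(r_0)=-\Delta(r_1)q(r_1)+\int_{r_0}^{r_1}\Delta'q\,\rmd s\\
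&\ge&-\Delta(r_1)q(r_1)+\frac{D(r_1)}{q(r_1)}\int_{r_0}^{r_1}\frac{\kappa q^2}{\varphi}\,\rmd s\\
&\ge&-\Delta(r_1)q(r_1)+D(r_1).
\end{eqnarray*}
The last step uses $q(r_1)\le Q(r_0)$ and the choice of $r_1$, which is possible because the integrand diverges at large $s$. Hence $\Delta(r_1)\ge0$. By monotonicity $G\le b$ on $[r_1,\infty)$, which is Equation~(\ref{e:worst}). \hfill$\square$

\medskip
Some restriction on $T$ in (ii) is necessary. Both Bayes factors have mean one under $H_N$, so Equation~(\ref{e:worst}) can hold at all thresholds only if their distributions coincide. The restriction is mild for $\rho_0=1$. The integrand $\kappa q^2/\varphi$ is then increasing and exceeds $0.12$ at $s=3$, while $Q(2)<0.023$. We may therefore take $r_1=3.2$, for which $b(r_1)\approx40$.

We now evaluate the bounds at $T=3.15\times10^9$, where Equation~(\ref{e:gmrs}) gives $F\le1.9\times10^{-11}$. For the prior of Ref.~\cite{VV}, the right side of Equation~(\ref{e:uni}) equals $3.08\times10^9$ at $r=6.75$. Hence $F\le Q(6.75)\approx7.4\times10^{-12}$. At low thresholds such as $T=10$, Equation~(\ref{e:gmrs}) remains the better bound for that prior.

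The gain is much larger for the volume prior. With $\rho_0=1$,
\[
b(r)\varphi(r)\simeq3r^{-4}\left(1+10r^{-2}+105r^{-4}+1260r^{-6}+\ldots\right),
\]
so $b^{-1}(T)\approx7.44$. The largest false alarm probability over all waveform families is then $5.0\times10^{-14}$, about 370 times smaller than Equation~(\ref{e:gmrs}).

\subsection{Gaussian noise with a population of signals}

A large waveform family has a smaller detection probability than a single template, and this information can be used to locate $F$ more precisely. For the volume prior $\epsilon$ is the sensitive volume as a fraction of the total, which is the quantity measured in injection campaigns. We express it as an effective SNR threshold,
\be
\reff=(K/\epsilon)^{1/3}.
\ee

\begin{theorem}\label{t:two}
For every waveform family with a volume prior and every $T>1$,
\be
F\le\frac{3\epsilon}{T\ln T}.
\label{e:simple}
\ee
If $T\ge10^5$, then also
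\be
F\le\frac{3\epsilon}{(r^2-6)\,(T-52\ln^3T)},
\label{e:upper}
\ee
where $r^2\ge2\ln T$. Conversely, if $T>1$ and $\epsilon>5\epsilon_0/3$, then
\be
F\ge\frac{3K}{T\,(\tilde\rho^2+2)^{5/2}},\qquad\tilde\rho=\left(\frac{K}{\epsilon-5\epsilon_0/3}\right)^{1/3}.
\label{e:lower}
\ee
\end{theorem}

Apart from the displayed corrections, the theorem states that $TF/\epsilon$ lies between $3/\reff^2$ and $3/r^2$. The upper bound becomes explicit when $r$ is replaced by $\sqrt{2\ln T}$, or by the larger value supplied by Theorem~\ref{t:null}. In the lower bound, $\epsilon_0$ may be replaced by its upper bound in Equation~(\ref{e:J}).

\medskip
\noindent\emph{Proof of the upper bounds.} Equations~(\ref{e:up}) and (\ref{e:J}) give
\be
\varphi G'\le3\epsilon.
\label{e:ode}
\ee
By Lemma~\ref{l:known}, $G'=Tg'\ge T\ln T/r$. Also $\varphi(r)\ge rQ(r)=rF$. Substituting both into Equation~(\ref{e:ode}) proves Equation~(\ref{e:simple}).

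For the sharper bound let $y(s)=(s^2-6)^{-3/2}$. Direct differentiation shows that
\[
y''+sy'+3y=6\,(21-s^2)\,(s^2-6)^{-7/2}\le0\qquad\mbox{for }s\ge\sqrt{21}.
\]
Put $U=yG+y'\epsilon/\varphi$. Using $\epsilon'=-G\varphi$ and Equation~(\ref{e:ode}), we find in the same range
\[
U'=yG'+(y''+sy')\,\epsilon/\varphi\le(y''+sy'+3y)\,\epsilon/\varphi\le0.
\]
Define $r_*$ by $g(r_*)=21/2$. Then $r_*\ge\sqrt{21}$ by Lemma~\ref{l:known}, and $r>r_*$ because $T>\rme^{21/2}$. Since $y'<0$, we have $U(r)\le U(r_*)\le y(r_*)\rme^{21/2}$. Dividing by $y(r)$ gives
\be
T\le\frac{3r\,\epsilon}{(r^2-6)\,\varphi(r)}+\rme^{21/2}\left(\frac{r^2-6}{r_*^2-6}\right)^{3/2}.
\label{e:wron}
\ee
Convexity of $g$ and $g(0)\le0$ imply $r/r_*\le g(r)/g(r_*)=(2/21)\ln T$. Moreover $r_*^2-6\ge5r_*^2/7$. The last term of Equation~(\ref{e:wron}) is therefore at most
\[
\rme^{21/2}\,(7/5)^{3/2}\,(2/21)^3\ln^3T<52\ln^3T,
\]
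which is less than $T$ for $T\ge10^5$. With $\varphi(r)\ge rF$ this proves Equation~(\ref{e:upper}).

\medskip
\noindent\emph{Proof of the lower bound.} At a given threshold, set $\rho_1=3\reff/4$ and take $\chi(\rho)=\min(1,\rho/\rho_1)$ in Lemma~\ref{l:key}. For $\rho>\rho_0$, the ratio $-\partial_\rho(\chi p)/p$ equals $4/\reff$ below $\rho_1$ and $4/\rho$ above it. It is thus at least $\min(4/\reff,4/\rho)$. At $\rho=\rho_0$ we have $\chi p\le3/\rho_1=4/\reff$. We integrate by parts, using $0\le\epsilon_\theta\le1$ and $\av{p(\rho|\theta)}\le3K/\rho^4$:
\[
\fl M_\chi\ge\frac{4(\epsilon-\epsilon_0)}{\reff}-\int_{\reff}^\infty\left(\frac{4}{\reff}-\frac{4}{\rho}\right)\frac{3K}{\rho^4}\,\rmd\rho
=\frac{3\epsilon-4\epsilon_0}{\reff}.
\]
Whenever $3\epsilon>5\epsilon_0$, Equations~(\ref{e:down}) and (\ref{e:J}) now give
\be
-\frac{\rmd\epsilon}{\rmd\ln T}\ge\frac{(3\epsilon-4\epsilon_0)^2}{3(\epsilon-\epsilon_0)\,\reff^2}\ge\frac{3\epsilon-5\epsilon_0}{\reff^2}.
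\label{e:mono}
\ee

Fix $T$, and for $t\ge0$ put $f(t)=\epsilon(T\rme^t)-5\epsilon_0(T)/3$. The edge efficiency $\epsilon_0$ decreases as the threshold rises. Hence, as long as $f>0$, Equation~(\ref{e:mono}) implies $-f'\ge3f^{5/3}K^{-2/3}$. This says that $(K/f)^{2/3}$ has derivative at least 2, so
\[
f(t)\le K(\tilde\rho^2+2t)^{-3/2},
\]
with equality at $t=0$. The inequality is trivially true once $f\le0$. By Equation~(\ref{e:roc}),
\begin{eqnarray*}
TF&=&-\int_0^\infty\rme^{-t}f'(t)\,\rmd t=\int_0^\infty\rme^{-t}[f(0)-f(t)]\,\rmd t\\
&\ge&K\int_0^\infty\rme^{-t}\left[\tilde\rho^{-3}-(\tilde\rho^2+2t)^{-3/2}\right]\rmd t\\
&=&3K\int_0^\infty\rme^{-t}(\tilde\rho^2+2t)^{-5/2}\,\rmd t.
\end{eqnarray*}
By Jensen's inequality the last integral is at least $(\tilde\rho^2+2)^{-5/2}$. \hfill$\square$

\medskip
The bounds can be checked against the single template with $\rho_0=1$ and $T=3.15\times10^9$. There $\epsilon\approx2.73\times10^{-3}$ and $r\approx7.44$, and Theorem~\ref{t:two} gives $4.6\times10^{-14}\le F\le5.3\times10^{-14}$. The true value is $5.0\times10^{-14}$.

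As an illustration for a larger family, suppose that injections at the same threshold, with the same SNR prior, give $\reff=9$. Theorem~\ref{t:null} guarantees $r\ge7.4$, so $\epsilon_0<10^{-10}$. Theorem~\ref{t:two} then fixes $F$ to within a factor of two without any noise-only trial. Table~\ref{tab} collects these values.

\begin{table}
\caption{\label{tab}False alarm probability at $T=3.15\times10^9$. The entries are evaluations of the stated formulae and hold for every waveform family. The value $\reff=9$ is an assumed example.}
\begin{center}
\begin{tabular}{lll}
\hline
Information used & Bound & $F$\\
\hline
None & $F\le1/T$ & $\le3.2\times10^{-10}$\\
Gaussian noise & Equation~(\ref{e:gmrs}) & $\le1.9\times10^{-11}$\\
Prior of Ref.~\cite{VV} & Theorem~\ref{t:null}(i) & $\le7.4\times10^{-12}$\\
Volume prior, $\rho_0=1$ & Theorem~\ref{t:null}(ii) & maximum $\approx5.0\times10^{-14}$\\
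The same, with $\reff=9$ & $F\le\epsilon/T$ & $\le4.4\times10^{-13}$\\
The same, with $\reff=9$ & Theorem~\ref{t:two} & $(1.5\mbox{--}2.7)\times10^{-14}$\\
\hline
\end{tabular}
\end{center}
\end{table}

Theorem~\ref{t:two} also limits the contamination of a catalogue. If the prior and the prior odds $1/T$ are correct, the expected number of false alarms divided by the expected number of true detections is $TF/\epsilon$. With no condition on the amplitude this ratio can approach one, as it does for a single template of very small fixed SNR. For any volume prior, Equation~(\ref{e:upper}) with $r^2\ge2\ln T$ shows that it is below $0.08$ at $T=3.15\times10^9$.

Finally, we show that Equations~(\ref{e:upper}) and (\ref{e:lower}) are asymptotically exact for each individual family.

\begin{theorem}\label{t:law}
For every fixed waveform family with a volume prior, as $T\to\infty$,
\be
\epsilon\sim\frac{K}{(2\ln T)^{3/2}},\qquad F\sim\frac{3K}{T\,(2\ln T)^{5/2}}.
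\label{e:law}
\ee
\end{theorem}

\noindent\emph{Proof.} The prior probability that $\rho>a$ is at most $K/a^3$. By Lemma~\ref{l:known}, with $Z$ independent of $\rho$,
\[
\epsilon\le P(\rho>r+Z)\le(1+o(1))K/r^3\le(1+o(1))K(2\ln T)^{-3/2}.
\]

For the reverse inequality fix $0<\delta<1/3$. For almost every $\theta$, the vector $u(\theta)$ lies in the support of the prior distribution of $u$. There is then a finite $a$ such that the set of $\theta'$ with $u(\theta')\cdot u(\theta)\ge1-\delta$ and $\rho_0(\theta')\le a$ has positive prior probability. For $\rho\ge a$, restrict the integral in Equation~(\ref{e:B}) to this set and to SNRs in $[\rho,\rho+1]$. For fixed $\theta$ and $n$ this gives
\[
\ln B(n+\rho u(\theta))\ge(1/2-\delta)\rho^2-O(\rho).
\]
Once $T$ is large enough, depending on $\theta$ and $n$, every signal with $(1-3\delta)\rho^2\ge2\ln T$ is therefore detected. These SNRs have conditional probability $\rho_0^3[(1-3\delta)/(2\ln T)]^{3/2}$. Fatou's lemma, applied to the average over $\theta$ and $n$, gives
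\[
\liminf_{T\to\infty}\,(2\ln T)^{3/2}\epsilon\ge(1-3\delta)^{3/2}K.
\]
Letting $\delta\to0$ proves the first relation.

By Equation~(\ref{e:J}), $\epsilon_0\le P(\rho_0>r/2)+Q(r/2)$. This is $o(r^{-3})$ because $K$ is finite, so $\epsilon_0=o(\epsilon)$ and $\tilde\rho^2\sim2\ln T$. The second relation now follows from Equations~(\ref{e:upper}) and (\ref{e:lower}). \hfill$\square$

\medskip
For a smooth family, the form of Equation~(\ref{e:law}) could be anticipated from the peak expansions of Refs.~\cite{Milder,RobnikSeljak}. The theorem establishes it with no assumption on the smoothness of the family or on the modes of the posterior. The convergence is slow and is not uniform over families, so at a given threshold Theorem~\ref{t:two} should be used instead.

\section{Conclusions}\label{s:conclusions}

We have shown that the false alarm probability of Bayesian model selection, which Ref.~\cite{VV} measured at low thresholds for one waveform family, can be bounded at arbitrarily high thresholds for all families. For sources uniform in volume, the single template is the exact worst case under the conditions of Theorem~\ref{t:null}. The sensitive volume at one threshold confines $F$ to an explicit interval, and the ratio of its end points tends to one as the threshold grows.

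The results concern the exact Bayes factor. If a numerical estimate is always within a factor $\lambda$ of it, the false alarm probability of the estimate lies between $F(\lambda T)$ and $F(T/\lambda)$. The detection probability in Theorem~\ref{t:two} must refer to the same prior that is used to compute $B$.

As in Ref.~\cite{VV}, the noise is Gaussian with a known spectrum. Instrumental artefacts are not covered, so the bounds do not replace time slides on real data. They do provide a test for such data: a measured background significantly above the bounds of Theorem~\ref{t:null} must come from a failure of the noise model or of the evidence calculation, however large the waveform family.

\end{document}
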